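\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thme}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}

\title{The closing hierarchy of cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Surjective one-dimensional cellular automata are commonly obtained by composing left-closing and right-closing ones, or equivalently by sweeping reversible rules back and forth over a tape. Kari, Salo and Worsch (2018) asked whether a bounded number of sweeps suffices, whether all surjective automata arise in this way, and whether the required number can be computed. Over every alphabet with at least two letters, we answer the first two questions negatively. Using the recent characterization of full shifts up to conjugacy, we answer the third positively.
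\end{abstract}

\section{Introduction}\label{sec:intro}
A one-dimensional cellular automaton is \emph{right-closing} if each configuration is determined by its image together with any of its left tails. \emph{Left-closing} automata are defined symmetrically. Closing maps are a basic tool in the coding theory of symbolic dynamics \cite{AM,LM}. Closing automata are surjective, and they are much better understood than surjective automata in general; for example, their periodic points are known to be dense \cite{BK}.

Kari, Salo and Worsch \cite{KSW} studied the automata which can be computed in place, by sweeping bijective block rules across the tape in alternating directions. They proved that for $n\geq 2$, the power of $n$ alternating sweeps is exactly that of $n$ automata which are alternately left-closing and right-closing. The resulting classes $\LL_n,\RR_n$, named after the last factor applied, form the \emph{closing hierarchy}. They left three questions open:
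\begin{itemize}
\item does the hierarchy contain all surjective automata?
\item does it collapse to a finite level?
\item are its levels decidable, and in particular the second one?
\end{itemize}
We settle all three.

\begin{thme}
Over every finite alphabet with at least two letters:
\begin{enumerate}[(a)]
\item some surjective automaton is not a composition of closing automata, and this remains so if any finite set of surjective automata is allowed as additional factors;
\item $\LL_n\not\subseteq\RR_n$ and $\RR_n\not\subseteq\LL_n$ for all $n\geq 1$, so the hierarchy does not collapse;
\item membership in $\LL_n$, in $\RR_n$ and in the union of all levels is decidable, uniformly in $n$ and the alphabet.
\end{enumerate}
\end{thme}

Our automata replace a run of vectors by its successive differences, which hides an additive constant. Part of this constant is disclosed at each end of the run, and the letter that ends the run chooses which part. These choices dictate the order in which a factorization can forget the constant. Parts (a) and (b) use only classical facts. Part (c) also uses a characterization of full shifts from the recent preprint \cite{Conj}, stated below as Theorem~\ref{thm:full}.

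The closest earlier work concerns factor maps between irreducible shifts of finite type. Adler and Marcus \cite{AM} asked whether the finite-to-one ones are always compositions of closing maps, and Kitchens \cite{Kit} found a counterexample. In that problem the domain and range may be chosen freely, whereas in (a) both must be one prescribed full shift. Decompositions of factor maps were studied further by Trow \cite{Trow} and by Boyle \cite{Boyle}, who showed that a finite-to-one factor map has only finitely many of them up to conjugacy. Part (c) rests on an effective form of this finiteness.

In \S\ref{sec:hier} we give a criterion which forces a factor to be non-closing, and a family of automata to which it applies. This proves (a) and (b). In \S\ref{sec:dec} we compute all factorizations of a surjective automaton and obtain (c). Some remaining questions are collected in \S\ref{sec:concl}.

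\section{Preliminaries}\label{sec:prelim}
Throughout, $A$ is a finite alphabet containing two distinct letters $0,1$. Let
\begin{itemize}
\item $A^{\Z}$ be the \emph{full shift}, with the product topology
\item $\sigma$ be the shift map, given by $\sigma(x)_k=x_{k+1}$
\item $a^{\Z}$ be the configuration with the letter $a$ in every position.
\end{itemize}
A configuration is \emph{periodic} if some positive power of $\sigma$ fixes it. A \emph{subshift} is a closed shift-invariant subset of a full shift. A \emph{block map} is a continuous shift-commuting map between subshifts; equivalently, it is given by a local rule \cite{Hed}.

\subsection{Cellular automata}
By an \emph{automaton} we mean a block map $f:A^{\Z}\to A^{\Z}$. It has \emph{radius} $r\geq 1$ if $f(x)_k$ is a function of $x_{k-r}\cdots x_{k+r}$. Two configurations are
\begin{itemize}
\item \emph{left-asymptotic} if they agree on some interval $(-\infty,k]$
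\item \emph{right-asymptotic} if they agree on some interval $[k,\infty)$.
\end{itemize}
Block maps preserve both relations. Distinct periodic configurations satisfy neither of them.

\begin{defi}
A block map $f$ is
\begin{itemize}
\item \emph{right-closing} if $f(x)\neq f(y)$ for all distinct left-asymptotic $x,y$
\item \emph{left-closing} if $f(x)\neq f(y)$ for all distinct right-asymptotic $x,y$
\item \emph{pre-injective} if $f(x)\neq f(y)$ for all distinct $x,y$ which are asymptotic on both sides.
\end{itemize}
It is \emph{closing} if it is left-closing or right-closing.
\end{defi}

Closing maps are pre-injective, and so are compositions of pre-injective maps. We use two classical facts \cite{Hed}, see also \cite[\S 8.1]{LM}:
\begin{gather}
\text{an automaton is surjective iff it is pre-injective;}\label{eq:goe}\\
\text{the fibers of a surjective automaton have bounded finite size.}\label{eq:bounded}
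\end{gather}

\subsection{Shifts of finite type}\label{sec:sft}
A subshift is \emph{$m$-step} if it is defined by forbidding words of length $m+1$, and \emph{of finite type} if it is $m$-step for some $m$. By \cite[Theorem 2.1.8]{LM}, a subshift $E$ is $m$-step iff it is closed under \emph{splicing}: whenever $z,z'\in E$ agree on $[1,m]$, the configuration which equals $z$ on $(-\infty,m]$ and $z'$ on $[1,\infty)$ is in $E$.

A \emph{sofic shift} is the image of a shift of finite type under a block map. Sofic shifts are presented by finite labeled graphs, and from such presentations we can (see \cite[Chapter 3]{LM})
\begin{itemize}
\item compute products, intersections, and images and preimages under block maps
\item decide inclusion
\item decide whether the shift is of finite type and, if so, compute a graph whose edge shift is conjugate to it.
\end{itemize}

The \emph{kernel} of a block map $f$ on $A^{\Z}$ is
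\[
\ker f:=\{(x,y): f(x)=f(y)\},
\]
which we view as a subshift of $(A\times A)^{\Z}$. If $f$ has radius $r$ then $\ker f$ is $2r$-step. By splicing with a point $(x,x)$, we see that $f$ fails to be right-closing iff $\ker f$ contains a word
\[
(a_1,a_1)\cdots(a_{2r},a_{2r})(a,b)\quad\text{with } a\neq b.
\]
So it is decidable whether $f$ is right-closing, and likewise left-closing.

The following is \cite[Corollary F]{Conj}. It is needed only in \S\ref{sec:alg}.

\begin{thm}[\cite{Conj}]\label{thm:full}
Let $B$ be a primitive non-negative integer matrix and $N\geq 2$. The edge shift of $B$ is conjugate to the full shift on $N$ letters iff $\det(\mathrm{Id}-tB)=1-Nt$.
\end{thm}

\section{Compositions of closing automata}\label{sec:hier}
To show that an automaton has no factorization of a given kind, we must rule out factors of arbitrary radius. We do this in \S\ref{sec:links} by following a finite set of periodic points through the factorization. In \S\ref{sec:walls} we build a surjection outside the hierarchy, first on eleven letters and then on any alphabet. We strengthen this in \S\ref{sec:gen} and separate the levels in \S\ref{sec:sep}.

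\subsection{The hierarchy and linked points}\label{sec:links}
\begin{defi}[Kari, Salo and Worsch \cite{KSW}]
For automata on a fixed alphabet let $\LL_0=\RR_0=\{\id\}$ and
\begin{align*}
\LL_{n+1}&:=\{g\circ h: g\text{ is left-closing and }h\in\RR_n\}\\
\RR_{n+1}&:=\{g\circ h: g\text{ is right-closing and }h\in\LL_n\}.
\end{align*}
\end{defi}
The identity is closing on both sides, so $\LL_n\cup\RR_n\subseteq\LL_{n+1}\cap\RR_{n+1}$. The union $\HH$ of all levels is the monoid generated by the closing automata.

\begin{defi}
Let $f$ be an automaton. Periodic configurations $p,q$ are \emph{linked on the left} if there are $x,y$ with $f(x)=f(y)$ such that
\begin{itemize}
\item $x$ and $y$ are left-asymptotic
\item $x$ is right-asymptotic to $p$, and $y$ is right-asymptotic to $q$.
\end{itemize}
A set $P$ of at least two periodic configurations is \emph{left-connected} for $f$ if these links make $P$ a connected graph. Exchanging left and right defines \emph{linked on the right} and \emph{right-connected}.
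\end{defi}

If $p,q$ are linked then $f(p),f(q)$ are periodic and asymptotic on one side, hence equal. So $f$ is constant on each left-connected or right-connected set.

Let $f=g_m\circ\cdots\circ g_1$, where the $g_t$ are pre-injective block maps, and write
\[
h_0:=\id,\qquad h_t:=g_t\circ\cdots\circ g_1.
\]
If $f$ is constant on $P$ and $|P|\geq 2$, let $t(P)\in[1,m]$ be the least $t$ such that $h_t$ is constant on $P$.

\begin{lem}\label{lem:merge}
If $P$ is left-connected then $g_{t(P)}$ is not right-closing. If $P$ is right-connected then $g_{t(P)}$ is not left-closing.
\end{lem}
\begin{proof}
By symmetry it suffices to prove the first claim. Let $t:=t(P)$. Since $h_{t-1}$ is not constant on $P$, there are $p,q\in P$ which are linked on the left and have $h_{t-1}(p)\neq h_{t-1}(q)$. Let $x,y$ witness the link.

The configurations $h_t(x),h_t(y)$ are left-asymptotic because $x,y$ are. They are also right-asymptotic, because both are right-asymptotic to $h_t(p)=h_t(q)$. The pre-injective map $g_m\circ\cdots\circ g_{t+1}$ (the identity if $t=m$) sends both to $f(x)=f(y)$. Hence $h_t(x)=h_t(y)$.

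So $g_t$ identifies the left-asymptotic configurations $h_{t-1}(x),h_{t-1}(y)$. These are distinct, since they are right-asymptotic to the distinct periodic configurations $h_{t-1}(p),h_{t-1}(q)$. Therefore $g_t$ is not right-closing.
\end{proof}

\begin{coro}\label{cor:both}
If some set is both left-connected and right-connected for $f$, then $f$ is not a composition of closing block maps, even if the intermediate spaces are arbitrary subshifts.
\end{coro}

\subsection{Construction of a surjection outside the hierarchy}\label{sec:walls}
Taking differences along paths that are laid out by unchanging letters is a device of Kari \cite{Kari}. We take differences in both directions at once, and let the ends of the path supply the boundary conditions. Fix
\begin{itemize}
\item a finite field $K$ and the vector space $V=K^n$
\item a partition of the coordinates $\{1,\dots,n\}$ into sets $I$ and $J$
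\item a non-empty set $W$ of $n\times n$ matrices over $K$, called \emph{walls}.
\end{itemize}
Let $\Sigma$ be the disjoint union of $V$ and $W$. For $v\in V$ and $a\in\Sigma$ put
\[
\delta(v,a):=\begin{cases} v-a & \text{if } a\in V\\ av &\text{if } a\in W,\end{cases}
\]
where $av$ is a matrix-vector product. The \emph{wall automaton} $f$ on $\Sigma^{\Z}$ leaves each wall unchanged. If $x_k\in V$ then $f(x)_k$ is the vector whose $i$th coordinate is
\begin{equation}\label{eq:rule}
\begin{cases}
\delta(x_k,x_{k-1})_i & \text{if } i\in I\\
\delta(x_k,x_{k+1})_i & \text{if } i\in J.
\end{cases}
\end{equation}
Each wall $M$ determines two subspaces of $V$:
\[
L_M:=\{v: (Mv)_i=0\text{ for all } i\in I\},\qquad
R_M:=\{v: (Mv)_i=0\text{ for all } i\in J\}.
\]

\begin{lem}\label{lem:wall}
Let $f$ be a wall automaton.
\begin{enumerate}[(i)]
\item If $L_M\cap R_N=\{0\}$ for all $M,N\in W$ then $f$ is surjective.
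\item If $u-v\in L_M$ for some wall $M$ then $u^{\Z},v^{\Z}$ are linked on the left. If $u-v\in R_M$ then they are linked on the right.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), suppose that $f(x)=f(y)$ and that $x,y$ differ in finitely many positions. Since $f$ fixes walls and sends vectors to vectors, $x$ and $y$ have the same walls in the same positions. Let $S$ be a maximal interval without walls and put $d_k:=x_k-y_k$ for $k\in S$.

Suppose that $k,k+1\in S$. Comparing the outputs at $k+1$ shows that $d_k,d_{k+1}$ agree on $I$. Comparing the outputs at $k$ shows that they agree on $J$. So $d_k$ has a constant value $d$ on $S$.

If $S$ is infinite then $d=0$. Otherwise $S$ has a wall $M$ on its left and a wall $N$ on its right. The outputs at the first position of $S$ give $d\in L_M$, and those at the last position give $d\in R_N$. So again $d=0$. Hence $x=y$, and $f$ is surjective by \eqref{eq:goe}.

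For (ii), let $u-v\in L_M$ and consider
\[
x:=\cdots MMM\,uuu\cdots,\qquad y:=\cdots MMM\,vvv\cdots
\]
with the first vector at position $0$. Both images have the zero vector at all positive positions. At position $0$ their $J$-coordinates vanish, and their $I$-coordinates are those of $Mu$ and $Mv$, which agree. So $f(x)=f(y)$. The second claim is symmetric.
\end{proof}

Thus we need the subspaces $L_M$ to span $V$, and the $R_M$ as well, while each $L_M$ meets each $R_N$ trivially. Four lines in a plane suffice.

\begin{prop}\label{prop:plane}
For each odd prime $p$ there is a surjective automaton $f_p$ with radius $1$ and $p^2+2$ letters which is not a composition of closing maps.
\end{prop}
\begin{proof}
Let $f_p$ be the wall automaton with $V=\FF_p^2$, $I=\{1\}$, $J=\{2\}$ and the two walls
\[
M=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
N=\begin{pmatrix}1&1\\-1&1\end{pmatrix}.
\]
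The associated subspaces are the lines
\[
L_M=\langle(0,1)\rangle,\quad L_N=\langle(1,-1)\rangle,\quad
R_M=\langle(1,0)\rangle,\quad R_N=\langle(1,1)\rangle.
\]
They are pairwise distinct because $p$ is odd. So $f_p$ is surjective by Lemma~\ref{lem:wall}(i). Moreover
\[
L_M+L_N=V=R_M+R_N,
\]
so by Lemma~\ref{lem:wall}(ii) the set $\{v^{\Z}:v\in V\}$ is both left-connected and right-connected. Now apply Corollary~\ref{cor:both}.
\end{proof}

We move to an arbitrary alphabet by Hedlund's marker method \cite{Hed}. Fix a letter $w\in\Sigma$, and say that an automaton $g$ on $\Sigma^{\Z}$ \emph{keeps} $w$ if $x_k=w$ implies $g(x)_k=w$. Such automata are closed under composition.

\begin{lem}\label{lem:transfer}
There are a coding $c:\Sigma^{\Z}\to A^{\Z}$, which replaces the letters by distinct words of a common length, and an automaton $\hat g$ on $A^{\Z}$ for each $g$ that keeps $w$, such that
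\begin{enumerate}[(i)]
\item $\hat g\circ c=c\circ g$ and $\widehat{g\circ h}=\hat g\circ\hat h$
\item if $g$ is surjective, left-closing or right-closing then $\hat g$ has the same property
\item if $P$ is left-connected or right-connected for $g$ then $c(P)$ has the same property for $\hat g$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $m$ with $2^{m-1}\geq|\Sigma|$ and code the letters by distinct words $0^m1u1$ with $u\in\{0,1\}^{m-1}$. Each code word ends in $1$ and contains $0^m$ only at its start. So no non-empty proper suffix of a code word is a prefix of a code word, and occurrences of code words never overlap.

A \emph{run} of $x\in A^{\Z}$ is a maximal sequence, finite or infinite, of adjacent code words. To obtain $\hat g(x)$, treat each run as follows:
\begin{itemize}
\item decode it, and pad the result with $w$ on each bounded side to get $z\in\Sigma^{\Z}$
\item replace the code word of each $z_k$ in the run by that of $g(z)_k$.
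\end{itemize}
Letters outside the runs are unchanged. This rule is local and commutes with the shift.

The code words of $x$ and $\hat g(x)$ occupy the same positions. Indeed, the old positions still hold code words. Any other occurrence would be disjoint from these, so it would lie in the unchanged part and be present in $x$.

Since $g$ keeps $w$, the padded decoding of the rewritten run is exactly $g(z)$. This gives (i).

For (ii), let $\hat g(x)=\hat g(y)$. Then $x,y$ have their runs in the same positions and agree elsewhere. The padded decodings $z,z'$ of corresponding runs satisfy $g(z)=g(z')$. If $x,y$ are left-asymptotic then so are $z,z'$, whether or not the run is bounded on the left. The same holds on the right. So pre-injectivity and each closing property pass from $g$ to $\hat g$, and by \eqref{eq:goe} so does surjectivity.

Finally, $c$ is injective and preserves periodicity and both asymptotic relations. By (i) it maps witnesses of links to witnesses of links, which gives (iii).
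\end{proof}

Taking $w$ to be a wall, we obtain from the proof of Proposition~\ref{prop:plane}:

\begin{thm}\label{thm:outside}
For each odd prime $p$, the automaton $\hat f_p$ on $A^{\Z}$ is surjective and is not in $\HH$.
\end{thm}

Links for $\hat f_p$ are also links for $g\circ\hat f_p$, for any automaton $g$. So no such composition is in $\HH$. In particular, no positive power of $\hat f_p$ is in $\HH$.

\subsection{Generators for the surjective automata}\label{sec:gen}
The gap between $\HH$ and the surjective automata cannot be filled by finitely many examples.

\begin{thm}\label{thm:gen}
In every factorization of $\hat f_p$ into surjective automata, some factor is not closing and has a fiber with at least $p$ points.
\end{thm}
\begin{proof}
Let $\hat f_p=g_m\circ\cdots\circ g_1$ and use the notation of \S\ref{sec:links}. Put
\[
P:=\{c(v^{\Z}):v\in V\},\qquad t:=t(P),\qquad h:=h_{t-1}.
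\]
By Lemma~\ref{lem:merge}, $g_t$ is not closing. It is constant on $h(P)$, so it suffices to show that $|h(P)|\geq p$.

Write $u\sim v$ if $h(c(u^{\Z}))=h(c(v^{\Z}))$. Suppose that $u\sim v$, and let $d\in V$ and $s\geq 0$. Obtain $x,y$ from $u^{\Z},v^{\Z}$ by adding $d$ at all positions in $[-s,s]$. Then
\begin{itemize}
\item $f_p(x)=f_p(y)$, because $x,y$ have no walls and $x-y$ is constant
\item $h(c(x))$ and $h(c(y))$ are asymptotic on both sides, because $u\sim v$.
\end{itemize}
Since $g_m\circ\cdots\circ g_t$ is pre-injective, $h(c(x))=h(c(y))$. Letting $s\to\infty$, continuity gives $u+d\sim v+d$.

So the classes of $\sim$ are the cosets of a subgroup of $\FF_p^2$. This subgroup is proper because $h$ is not constant on $P$. Hence there are at least $p$ classes.
\end{proof}

\begin{coro}\label{cor:gen}
No finite set of surjective automata on $A^{\Z}$ generates, together with the closing automata, all surjective automata on $A^{\Z}$.
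\end{coro}
\begin{proof}
By \eqref{eq:bounded} there is an odd prime $p$ which exceeds the size of every fiber of every member of the finite set. By Theorem~\ref{thm:gen}, $\hat f_p$ is not generated.
\end{proof}

This completes part (a) of the main theorem.

\subsection{Separation of the levels}\label{sec:sep}
In \S\ref{sec:walls} a single set was connected on both sides. To force many alternations while staying inside $\HH$, we use a chain of sets which are connected on alternating sides. Such a chain is produced by triangular walls.

\begin{thm}\label{thm:sep}
For each $n\geq 1$ there are automata on $A^{\Z}$ in $\LL_n\setminus\RR_n$ and in $\RR_n\setminus\LL_n$.
\end{thm}
\begin{proof}
Reflecting the tape exchanges $\LL_n$ and $\RR_n$, so it suffices to find the first. Let $f$ be the wall automaton where
\begin{itemize}
\item $V=\FF_2^n$, with standard basis $e_1,\dots,e_n$
\item $J=\{i: n-i\text{ is even}\}$ and $I=\{i: n-i\text{ is odd}\}$
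\item $W$ consists of all upper triangular matrices with $1$s on the diagonal.
\end{itemize}
We show that $\hat f\in\LL_n\setminus\RR_n$.

\emph{Upper bound.} Let $\phi_i$ be the automaton which updates coordinate $i$ of each vector by \eqref{eq:rule} and changes nothing else. Since the walls are upper triangular, this update reads only the walls and the coordinates $j\geq i$. None of these is changed by $\phi_1,\dots,\phi_{i-1}$, so
\[
f=\phi_n\circ\cdots\circ\phi_1.
\]
Let $i\in I$. Then $\phi_i(x)_k$ depends only on $x_{k-1}$ and $x_k$. For fixed $x_{k-1}$ it is a bijective function of $x_k$: walls are fixed, and in a vector, a function of the other coordinates is added to coordinate $i$. So the images of distinct left-asymptotic configurations differ at the first position where the configurations do, and $\phi_i$ is right-closing. Symmetrically, $\phi_i$ is left-closing for $i\in J$. By Lemma~\ref{lem:transfer},
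\[
\hat f=\hat\phi_n\circ\cdots\circ\hat\phi_1\in\LL_n.
\]

\emph{Lower bound.} Let $V_i$ be the span of $e_1,\dots,e_i$, with $V_0=\{0\}$, and for $1\leq i\leq n$ let
\[
P_i:=\{c(v^{\Z}):v\in V_i\}.
\]
Take $u\in V_{i-1}$ and $v\in V_i\setminus V_{i-1}$, and put $d:=v-u$. Then $d_i=1$ and $d_j=0$ for $j>i$. Let $M$ be the identity matrix with its $i$th column replaced by $d$. This is a wall, and over $\FF_2$ we have $Md=e_i$. So $d\in L_M$ if $i\in J$, and $d\in R_M$ if $i\in I$.

The pairs $u,v$ of this form are the edges of a complete bipartite graph on $V_i$. By Lemmas \ref{lem:wall} and \ref{lem:transfer}, for the automaton $\hat f$:
\begin{equation}\label{eq:alt}
P_i\text{ is left-connected if }i\in J\text{, and right-connected if }i\in I.
\end{equation}

Now suppose that $\hat f=g_n\circ\cdots\circ g_1$ with each $g_t$ closing, and put $t_i:=t(P_i)$. The sets $P_i$ increase with $i$, so
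\[
1\leq t_1\leq\cdots\leq t_n\leq n.
\]
If $t_i=t_{i+1}$, then by \eqref{eq:alt} and Lemma~\ref{lem:merge} the factor $g_{t_i}$ is neither left-closing nor right-closing. So the $t_i$ are distinct and $t_n=n$. Since $n\in J$, Lemma~\ref{lem:merge} shows that $g_n$ is not right-closing. Hence $\hat f\notin\RR_n$.
\end{proof}

As $\LL_{n-1}\cup\RR_{n-1}\subseteq\LL_n\cap\RR_n$, every level contains new automata. This proves part (b) of the main theorem.

\section{Deciding the levels}\label{sec:dec}
Membership in $\LL_n$ can be confirmed by searching for a factorization. To refute it we need a finite list of all factorizations. In \S\ref{sec:factors} we describe them by their kernels, and in \S\ref{sec:alg} we compute the list.

\subsection{Kernels of factors}\label{sec:factors}
Let $h,h'$ be block maps on $A^{\Z}$ with $\ker h\subseteq\ker h'$. By compactness $h$ is a quotient map onto its image, so
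\begin{equation}\label{eq:induce}
\text{there is a unique block map }g:h(A^{\Z})\to h'(A^{\Z})\text{ with }g\circ h=h'.
\end{equation}
If the kernels are equal then $g$ is a conjugacy. In particular, two surjective automata with the same kernel differ by a bijective automaton.

For the rest of this subsection, fix a surjective automaton $f$ of radius $r$. The next lemma is an explicit version, for automata, of Boyle's finiteness theorem \cite{Boyle}.

\begin{lem}\label{lem:step}
If $f=g\circ h$ for automata $g,h$, then $\ker h$ is a $2r$-step shift of finite type.
\end{lem}
\begin{proof}
Suppose that $(x,y),(x',y')\in\ker h$ agree on $[1,2r]$, and let $(x'',y'')$ be their splice. Since $\ker h\subseteq\ker f$ and $\ker f$ is $2r$-step, $f(x'')=f(y'')$.

The configurations $h(x''),h(y'')$ are both left-asymptotic to $h(x)=h(y)$, and both right-asymptotic to $h(x')=h(y')$. The automaton $g$ is surjective, hence pre-injective, and it identifies them. So $h(x'')=h(y'')$. Thus $\ker h$ is closed under splicing.
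\end{proof}

Conversely, each candidate for a kernel is realized by some block map, although its image need not be a full shift.

\begin{lem}\label{lem:quot}
Let $E\subseteq\ker f$ be a shift of finite type which is an equivalence relation on $A^{\Z}$. Then $E=\ker\pi$ for some block map $\pi$ on $A^{\Z}$.
\end{lem}
\begin{proof}
Since $E$ is closed, $Y:=A^{\Z}/E$ is a compact Hausdorff space. The automaton $f$ induces a continuous map $Y\to A^{\Z}$, whose fibers are finite by \eqref{eq:bounded}. A connected subset of $Y$ lies in a single fiber, so it has at most one point. Therefore $Y$ is totally disconnected and has a basis of clopen sets.

Suppose that $E$ is $m$-step, and let
\[
C:=\{(x,y): \text{the word }(x,y)_{[0,m]}\text{ does not occur in }E\}.
\]
Then $C$ is compact and disjoint from $E$. So its image $C'$ in $Y\times Y$ is compact and disjoint from the diagonal. Each point of $Y$ thus has a clopen neighborhood $U$ with $(U\times U)\cap C'=\emptyset$. By compactness, $Y$ has a finite partition into clopen sets with this property.

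Let $\pi(x)_k$ be the member of the partition which contains the class of $\sigma^k(x)$. Then $\pi$ is a block map, and $E\subseteq\ker\pi$ because $E$ is shift-invariant. If $\pi(x)=\pi(y)$ then no shift of $(x,y)$ is in $C$. As $E$ is $m$-step, it follows that $(x,y)\in E$.
\end{proof}

\subsection{Computing all factorizations}\label{sec:alg}
For a surjective automaton $f$ on $A^{\Z}$ let
\[
\mathcal{K}(f):=\{\ker h: f=g\circ h\text{ for some automata }g,h\text{ on }A^{\Z}\}.
\]
Every such $h$ is pre-injective, hence surjective.

\begin{prop}\label{prop:list}
Given a surjective automaton $f$, we can compute the finite set $\mathcal{K}(f)$ and, for each $E\in\mathcal{K}(f)$, a surjective automaton $h_E$ with kernel $E$.
\end{prop}
\begin{proof}
Let $f$ have radius $r$. List the $2r$-step subshifts of $(A\times A)^{\Z}$ which are contained in $\ker f$ and are equivalence relations on $A^{\Z}$. These conditions are inclusions between sofic shifts that we can compute; for transitivity, note that
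\[
E\circ E=\{(x,z):\exists y\ \ (x,y),(y,z)\in E\}
\]
is a projection of a shift of finite type. By Lemma~\ref{lem:step} this finite list includes $\mathcal{K}(f)$.

For each $E$ on the list, search for a block map $\pi$ with kernel $E$. The search halts by Lemma~\ref{lem:quot}. We claim that
\begin{equation}\label{eq:test}
E\in\mathcal{K}(f)\iff \pi(A^{\Z})\text{ is conjugate to }A^{\Z}.
\end{equation}
If $E$ is the kernel of a surjective automaton, \eqref{eq:induce} gives the conjugacy. Conversely, composing $\pi$ with a conjugacy onto $A^{\Z}$ gives a surjective automaton $h$ with kernel $E\subseteq\ker f$. By \eqref{eq:induce}, $f=g\circ h$ for some automaton $g$.

To decide \eqref{eq:test}, first check whether the sofic shift $\pi(A^{\Z})$ is of finite type. If it is not, reject $E$. Otherwise compute a graph without sources or sinks whose edge shift is conjugate to it. A factor of a full shift is mixing, so the adjacency matrix $B$ of this graph is primitive. By Theorem~\ref{thm:full}, $E\in\mathcal{K}(f)$ iff $\det(\mathrm{Id}-tB)=1-|A|t$.

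For each accepted $E$, a search through all automata finds $h_E$.
\end{proof}

\begin{thm}\label{thm:dec}
Given an automaton $f$ and a number $n$, it is decidable whether $f\in\LL_n$, whether $f\in\RR_n$ and whether $f\in\HH$.
\end{thm}
\begin{proof}
The case $n=0$ is trivial, so let $n\geq 1$. Test whether $f$ is surjective. If it is not, all answers are negative. Otherwise compute $\mathcal{K}(f)$ and the $h_E$ by Proposition~\ref{prop:list}.

For $E\subseteq E'$ in $\mathcal{K}(f)$, by \eqref{eq:induce} there is a unique automaton $g_{E,E'}$ with
\[
g_{E,E'}\circ h_E=h_{E'}.
\]
Find it by search, and decide as in \S\ref{sec:sft} whether it is left-closing and whether it is right-closing. We claim that $f\in\LL_n$ iff there is a chain
\begin{equation}\label{eq:chain}
\ker\id=E_0\subseteq E_1\subseteq\cdots\subseteq E_n=\ker f
\end{equation}
in $\mathcal{K}(f)$ such that $g_{E_{t-1},E_t}$ is left-closing when $n-t$ is even, and right-closing when $n-t$ is odd. Here we use that composing on either side with a bijective automaton preserves both closing properties.

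Suppose that $f=g_n\circ\cdots\circ g_1$ witnesses $f\in\LL_n$. Let $h_t:=g_t\circ\cdots\circ g_1$ and $E_t:=\ker h_t$. Then $h_{E_t}=\alpha_t\circ h_t$ for bijective automata $\alpha_t$, so
\[
g_{E_{t-1},E_t}=\alpha_t\circ g_t\circ\alpha_{t-1}^{-1}
\]
has the required property.

Conversely, suppose that a chain as in \eqref{eq:chain} is given. Then $h_{E_0}$ is bijective and $f=\alpha\circ h_{E_n}$ for a bijective automaton $\alpha$. So
\[
f=\alpha\circ g_{E_{n-1},E_n}\circ\cdots\circ g_{E_0,E_1}\circ h_{E_0}.
\]
Absorbing the two outer maps into their neighbors shows that $f\in\LL_n$.

There are finitely many chains \eqref{eq:chain}, so this decides $\LL_n$, and $\RR_n$ is symmetric. By the same argument, $f\in\HH$ iff $\ker f$ is reachable from $\ker\id$ in the finite directed graph on $\mathcal{K}(f)$ which has an edge $E\to E'$ whenever $E\subseteq E'$ and $g_{E,E'}$ is closing.
\end{proof}

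This proves part (c) of the main theorem.

\section{Conclusion}\label{sec:concl}
We showed that the closing hierarchy is strict, that it omits some surjective automata, and that the position of a given automaton in it can be computed. By the equivalence in \cite{KSW}, the same conclusions hold for alternating sweeps from the second level on. So each additional sweep adds power, and some surjective automata cannot be computed by any finite sequence of the reversible sweeps considered there.

Both negative answers came from wall automata, where the order in which factors may identify points is governed by two families of subspaces. Our smallest example outside the hierarchy has radius one and eleven letters. We do not know the least number of letters for radius one, or the least radius over two letters.

By Corollary~\ref{cor:gen}, any generating set for the surjective automata needs infinitely many non-closing members. It would be interesting to find a natural family which suffices. Another question is the complexity of the problems in Theorem~\ref{thm:dec}, for which our exhaustive searches give no useful bound.

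\begin{thebibliography}{99}

\bibitem{AM}
R.~L. Adler and B.~Marcus.
\newblock Topological entropy and equivalence of dynamical systems.
\newblock \emph{Mem. Amer. Math. Soc.}, 20(219), 1979.

\bibitem{Boyle}
M.~Boyle.
\newblock Factoring factor maps.
\newblock \emph{J. London Math. Soc. (2)}, 57:491--502, 1998.

\bibitem{BK}
M.~Boyle and B.~Kitchens.
\newblock Periodic points for onto cellular automata.
\newblock \emph{Indag. Math. (N.S.)}, 10:483--493, 1999.

\bibitem{Conj}
\emph{Conjugacy for mixing subshifts of finite type is decidable}.
\newblock Preprint, arXiv:2612.45226.

\bibitem{Hed}
G.~A. Hedlund.
\newblock Endomorphisms and automorphisms of the shift dynamical system.
\newblock \emph{Math. Systems Theory}, 3:320--375, 1969.

\bibitem{Kari}
J.~Kari.
\newblock Reversibility and surjectivity problems of cellular automata.
\newblock \emph{J. Comput. System Sci.}, 48:149--182, 1994.

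\bibitem{KSW}
J.~Kari, V.~Salo, and T.~Worsch.
\newblock Sequentializing cellular automata.
\newblock arXiv:1802.06668, 2018.

\bibitem{Kit}
B.~Kitchens.
\newblock \emph{Continuity properties of factor maps in ergodic theory}.
\newblock Ph.D. thesis, University of North Carolina, Chapel Hill, 1981.

\bibitem{LM}
D.~Lind and B.~Marcus.
\newblock \emph{An Introduction to Symbolic Dynamics and Coding}.
\newblock Cambridge University Press, 1995.

\bibitem{Trow}
P.~Trow.
\newblock Decompositions of finite-to-one factor maps.
\newblock \emph{Israel J. Math.}, 91:129--155, 1995.

\end{thebibliography}
\end{document}
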